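\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\on}[1]{\operatorname{#1}}

\title[Negligible classes and permutation lattices]{Negligible classes of degree two and permutation lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merkurjev and Scavia describing the negligible classes in $H^2(H,A)$, for a finite group $H$ and a finite $H$-module $A$. It rests on Kummer theory, unique factorization of polynomials and Shapiro's lemma, and no extension class has to be computed. We then recover their mod $p$ Galois representations with no lift modulo $p^2$, by one elementary argument for all odd primes.
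\end{abstract}

\maketitle

\section{Introduction}

\subsection{Embedding problems}
Absolute Galois groups have lifting properties that general profinite groups lack. The basic example comes from Kummer theory: in the presence of enough roots of unity, every character of an absolute Galois group is the $n$-th power of another. One would like to know all properties of this kind.

Let $H$ be a finite group, let $A$ be a finite $H$-module, and let $\alpha\in H^2(H,A)$ be the class of an extension
\begin{equation}\label{extension}
0\longrightarrow A\longrightarrow G\longrightarrow H\longrightarrow 1.
\end{equation}
Serre calls $\alpha$ \emph{negligible} over a field $F$ if $\rho^*(\alpha)=0$ for all fields $K\supset F$ and all continuous homomorphisms $\rho$ from the absolute Galois group $\Gamma_K$ to $H$; see \cite[\S 26]{GMS}. This means that all such $\rho$ lift to $G$.

\subsection{Lifting Galois representations}
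An important case is the reduction map $\on{GL}_d(\Z/p^2\Z)\to\on{GL}_d(\F_p)$. Khare and Serre \cite{Kh} showed that its class is negligible for $d=2$, and asked about larger $d$. De Clercq and Florence \cite{DCF} proved negligibility for $p=2$ and $d\leq 4$. Merkurjev and Scavia \cite{MS1,MS2} showed that it fails in all the remaining cases with $d\geq 3$.

Other counterexamples have since appeared. Florence \cite[\S 3]{Fl} constructs a unitriangular representation with no unitriangular lift. De Clercq \cite{DC} gives elementary examples for $p=2,3$ over fields of iterated Laurent series, and Scavia \cite{Sc} gives examples of dimension at least $2p$ over global fields.

\subsection{The main theorem}
The first counterexamples to the question of Khare and Serre were deduced from the following description of all negligible classes \cite[Theorem 1.3]{MS1}. Trivial modules had been treated earlier by Gherman and Merkurjev \cite{GM}. We write $e(-)$ for the exponent of a finite group.

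\begin{thm}[Merkurjev, Scavia]\label{thm-main}
Let $A$ be a finite module over a finite group $H$, and suppose that the field $F$ contains a primitive root of unity of order $e(A)e(H)$. A class in $H^2(H,A)$ is negligible over $F$ if and only if it is a sum of classes
\[
\on{cor}^{H'}_H(a\cup c),\qquad H'\subset H \text{ a subgroup},\quad a\in A^{H'},\quad c\in H^2(H',\Z).
\]
\end{thm}

The purpose of this article is to give a simpler proof. The only earlier proof known to us is the original one. It takes a faithful representation $V$ of $H$ and identifies the negligible classes with the image of the transgression $H^1(F(V),A)^H\to H^2(H,A)$. It finds generators of the source from the divisors of $V$, and then evaluates the transgression on them. Most of the work lies in this evaluation \cite[Lemma 2.5 and \S 3]{MS1}, which uses an auxiliary Galois algebra, a comparison with two connecting maps, the compatibility of transgression with corestriction, and a universal coefficient argument.

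We show that the evaluation can be omitted. By Shapiro's lemma, the sums in Theorem \ref{thm-main} are the classes that come from a permutation lattice $\Z[X]$. A solution of the embedding problem for $F(V)/F(V)^H$ lies in a field generated by roots of irreducible polynomials. Roots of order $e(A)$ would be enough, but \emph{we adjoin roots of order $m=e(A)|H|$}. This shows that $\alpha$ comes from some class with coefficients in $(\Z/m\Z)[X]$. Whatever that class may be, the spare factor $|H|$ forces its reduction modulo $e(A)$ to come from $\Z[X]$.

From \cite{MS1} we keep the field $F(V)$, the fact that $H$ permutes the prime divisors of $V$, and the use of Kummer theory in both directions. Permutation lattices are also an old tool in this subject. They underlie Saltman's permutation negligible classes in $H^3(H,\Q/\Z)$ \cite{Sa,Pe}, and extensions of finite groups by permutation lattices appear in Bogomolov's stable cohomology; see \cite{BT}.

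\subsection{Non-liftable Galois representations}
The description by permutation lattices also simplifies the application \cite[Theorem 1.4]{MS1}.

\begin{thm}[Merkurjev, Scavia]\label{thm-rep}
Suppose that $F$ contains a primitive $p$-th root of unity, where $p$ is an odd prime, and let $K$ be the field of rational functions in $p$ variables over $F$. In each dimension $d\geq 3$, some continuous representation $\Gamma_K\to\on{GL}_d(\F_p)$ has no continuous lift to $\on{GL}_d(\Z/p^2\Z)$.
\end{thm}

We use the same representation as \cite{MS1}. We replace the analysis of corestrictions and torus weights by the construction of two commuting elements, and the prime $3$ needs no separate treatment.

\subsection{Contents}
Section \ref{sec-perm} recalls the textbook facts that we use and restates Theorem \ref{thm-main} in terms of permutation lattices. Section \ref{sec-roots} contains the main step, and Section \ref{sec-main} completes the proof. Section \ref{sec-rep} is devoted to Theorem \ref{thm-rep}. No result of \cite{MS1} is used.

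\subsection*{Notation}
Homomorphisms, actions and cohomology of profinite groups are continuous. For a ring $R$ and a set $X$, the free $R$-module on symbols $[x]$, $x\in X$, is denoted by $R[X]$. If $V$ is a faithful finite-dimensional representation of $H$ over $F$, then $\rho_V\colon \Gamma_{F(V)^H}\to H$ is the surjection given by the Galois extension $F(V)/F(V)^H$.

\section{Permutation classes}\label{sec-perm}

We use the following standard facts. See \cite[Chapters III and IV]{Br} and \cite[Chapter I]{NSW} for the first two, and \cite[Chapter VI, \S 8]{La} for the third.

\smallskip
\emph{Extensions.} A homomorphism $\rho\colon\Gamma\to H$ lifts to the group $G$ of \eqref{extension} if and only if $\rho^*(\alpha)=0$. Let $E$ be an extension of $H$ by an $H$-module $B$, with class $\beta$. A homomorphism $E\to G$ over $H$ restricts to an $H$-module map $\varphi\colon B\to A$ with $\varphi_*(\beta)=\alpha$, and every such $\varphi$ arises in this way.

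\smallskip
\emph{Shapiro's lemma.} Let a profinite group $\Gamma$ act on a finite set $X$, with orbit representatives $x_i$ and stabilizers $\Gamma_i$. Then
\begin{equation}\label{shapiro}
\bigoplus_i\on{Hom}(\Gamma_i,\Q/\Z)\cong\bigoplus_i H^2(\Gamma_i,\Z)\cong H^2(\Gamma,\Z[X]),
\end{equation}
where the second isomorphism sends $(c_i)$ to $\sum_i\on{cor}^{\Gamma_i}_\Gamma([x_i]\cup c_i)$.

\smallskip
\emph{Kummer theory.} Let $L$ be a field containing a primitive $m$-th root of unity. Every character $\Gamma_L\to\mu_m$ has the form $g\mapsto g(b)/b$ with $b^m\in L^\times$. Hence every finite abelian extension of $L$ of exponent dividing $m$ is generated by $m$-th roots. If $f_1,\dots,f_r$ are linearly independent in the $\Z/m\Z$-module $L^\times/L^{\times m}$, then adjoining their $m$-th roots gives an extension with group $\mu_m^r$, acting on the roots by multiplication.

\smallskip
We call $\alpha\in H^2(H,A)$ a \emph{permutation class} if $\alpha=\varphi_*(\beta)$ for some finite $H$-set $X$, some $H$-module map $\varphi\colon\Z[X]\to A$ and some $\beta\in H^2(H,\Z[X])$.

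\begin{lemma}\label{lem-perm}
The permutation classes are exactly the sums described in Theorem \ref{thm-main}.
\end{lemma}

\begin{proof}
A pair $(X,\varphi)$ with chosen orbit representatives $x_i$ amounts to a finite family of subgroups $H_i\subset H$, the stabilizers, together with arbitrary elements $a_i=\varphi([x_i])\in A^{H_i}$. By \eqref{shapiro}, the image of $\varphi_*$ consists of the classes $\sum_i\on{cor}^{H_i}_H(a_i\cup c_i)$ with $c_i\in H^2(H_i,\Z)$.
\end{proof}

\section{Roots of irreducible polynomials}\label{sec-roots}

In this section $n\coloneqq e(A)$ and $m\coloneqq n|H|$.

\begin{prop}\label{prop-key}
Let $V$ be a faithful representation of $H$ over a field $F$ in which $m$ is invertible. If $\rho_V$ lifts to the group $G$ of \eqref{extension}, then $\alpha$ is a permutation class.
\end{prop}

The choice of $m$ is explained by a familiar property of Bockstein maps.

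\begin{lemma}\label{lem-bockstein}
Let $P$ be a torsion-free $H$-module and let $\varepsilon\in H^2(H,P/mP)$. Then the image $\bar\varepsilon$ of $\varepsilon$ in $H^2(H,P/nP)$ comes from $H^2(H,P)$.
\end{lemma}

\begin{proof}
Let $\partial_m$ and $\partial_n$ be the connecting maps for the rows of the commutative diagram
\[
\begin{tikzcd}
0\arrow[r] & P\arrow[r,"m"]\arrow[d,"{|H|}"] & P\arrow[r]\arrow[d,equal] & P/mP\arrow[r]\arrow[d] & 0\\
0\arrow[r] & P\arrow[r,"n"] & P\arrow[r] & P/nP\arrow[r] & 0.
\end{tikzcd}
\]
Then $\partial_n(\bar\varepsilon)=|H|\,\partial_m(\varepsilon)=0$, because $|H|$ annihilates $H^3(H,P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
A lift of $\rho_V$ restricts to a lift of $\rho_{V\otimes\overline F}$, so we may assume that $F$ is algebraically closed. Put $L\coloneqq F(V)$ and $K\coloneqq L^H$, and let $\tilde\rho\colon\Gamma_K\to G$ be a lift. Since $\tilde\rho(\Gamma_L)\subset A$, the fixed field of $\on{Ker}(\tilde\rho)$ is a finite abelian extension of $L$ of exponent dividing $m$. It is therefore generated by the $m$-th roots of finitely many non-zero polynomials.

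Take the irreducible factors of these polynomials and of their $H$-translates, and let $X$ be a set of representatives for them up to scalars. Then $X$ is a finite $H$-set, where $h\cdot f$ is the element of $X$ proportional to $h(f)$. Choose an $m$-th root $r_f$ of each $f\in X$, and put
\[
M\coloneqq L(r_f : f\in X).
\]
As $F$ is algebraically closed, $M$ contains the fixed field of $\on{Ker}(\tilde\rho)$, and
\begin{equation}\label{monomial}
g(r_f)\in F^\times r_{h\cdot f}\qquad\text{for all $f\in X$ and all $g\in\Gamma_K$ with image $h\in H$.}
\end{equation}
Thus $M/K$ is Galois, and $\tilde\rho$ factors through $\on{Gal}(M/K)$.

By unique factorization, $X$ is linearly independent in $L^\times/L^{\times m}$. Fix a primitive $m$-th root of unity $\zeta$. By Kummer theory, $\on{Gal}(M/L)$ is a free $\Z/m\Z$-module with basis $(\tau_f)_{f\in X}$, where $\tau_f$ multiplies $r_f$ by $\zeta$ and fixes the other chosen roots. By \eqref{monomial} we have $g\tau_fg^{-1}=\tau_{h\cdot f}$. Hence $\on{Gal}(M/L)\cong(\Z/m\Z)[X]$ as an $H$-module, and we obtain a morphism of extensions
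\[
\begin{tikzcd}
0\arrow[r] & {(\Z/m\Z)[X]}\arrow[r]\arrow[d,"\psi"] & \on{Gal}(M/K)\arrow[r]\arrow[d,"\tilde\rho"] & H\arrow[r]\arrow[d,equal] & 1\\
0\arrow[r] & A\arrow[r] & G\arrow[r] & H\arrow[r] & 1.
\end{tikzcd}
\]
So $\alpha=\psi_*(\varepsilon)$, where $\varepsilon$ is the class of the top row. Since $nA=0$, the map $\psi$ factors through $(\Z/n\Z)[X]$. By Lemma \ref{lem-bockstein}, the image of $\varepsilon$ in $H^2(H,(\Z/n\Z)[X])$ comes from $H^2(H,\Z[X])$, and therefore so does $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $n\coloneqq e(A)$ and $e\coloneqq e(H)$. By Lemma \ref{lem-perm}, we must show that the negligible classes are the permutation classes.

Suppose that $\alpha$ is negligible over $F$. The hypothesis on $F$ makes $ne$ invertible in $F$, and $n|H|$ has the same prime divisors as $ne$. Proposition \ref{prop-key}, applied to the regular representation, shows that $\alpha$ is a permutation class.

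Conversely, let $\alpha=\varphi_*(\beta)$ with $\beta\in H^2(H,\Z[X])$. By \eqref{shapiro} we have $e\beta=0$. Let $K\supset F$ be a field, and let $\rho\colon\Gamma_K\to H$ be a homomorphism. By \eqref{shapiro} for $\Gamma_K$, the class $\rho^*(\beta)$ corresponds to a family of characters $\chi_i\colon\Gamma_{K_i}\to\Q/\Z$ killed by $e$, where the $K_i$ are finite extensions of $K$.

Each $\chi_i$ is divisible by $n$. Indeed, identify $\frac1{ne}\Z/\Z$ with $\mu_{ne}\subset F^\times$, and write $\chi_i(g)=g(b)/b$ with $b^e\in K_i^\times$. If $c^n=b$, then $g\mapsto g(c)/c$ is a character with values in $\mu_{ne}$ whose $n$-th power is $\chi_i$. It follows that $\rho^*(\beta)=n\beta'$ for some $\beta'\in H^2(\Gamma_K,\Z[X])$. As $nA=0$, we get $\rho^*(\alpha)=n\varphi_*(\beta')=0$.
\end{proof}

\begin{rmk}
The proof in \cite{MS1} starts from the fact that negligibility can be tested on the single homomorphism $\rho_V$ \cite[Proposition 2.1]{GM}. We have not needed this fact. Under the hypothesis of Theorem \ref{thm-main}, it follows from Proposition \ref{prop-key} and the argument just given.
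\end{rmk}

\section{Proof of Theorem \ref{thm-rep}}\label{sec-rep}

Let $p$ be an odd prime, and let $U\subset\on{GL}_3(\F_p)$ be the group of upper unitriangular matrices. Write $E_{ij}$ for the matrix units, and put $\sigma\coloneqq I+E_{12}$, $\tau\coloneqq I+E_{23}$ and $z\coloneqq I+E_{13}$. Then $z=[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$ generates the center $Z$ of $U$. The inverse image of $U$ in $\on{GL}_3(\Z/p^2\Z)$ is an extension
\begin{equation}\label{u-ext}
0\longrightarrow M_3(\F_p)\longrightarrow\tilde U\longrightarrow U\longrightarrow 1,
\end{equation}
where the first map is $a\mapsto I+pa$, and $U$ acts on $M_3(\F_p)$ by conjugation.

\begin{prop}\label{prop-u}
The class of \eqref{u-ext} is not a permutation class.
\end{prop}

We will compare the $p$-th powers of lifts of $z$ in $\tilde U$ with those in an extension of $U$ by a permutation lattice. The idea of looking at $\sigma$ and $z$ comes from \cite[Claim 5.4 and Remark 5.8]{MS1}, and Lemma \ref{lem-matrix}(2) is a variant of a computation made there.

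\begin{lemma}\label{lem-lifts}
Let $X$ be a finite $U$-set, and let $E$ be an extension of $U$ by $\Z[X]$. Then $\sigma$ and $z$ have commuting lifts $s,t\in E$ such that $t^p\in\Z[X]$ is $U$-invariant and has coefficient $0$ at every point of $X^U$.
\end{lemma}

\begin{proof}
Put $P\coloneqq\Z[X]$ and $N\coloneqq 1+z+\dots+z^{p-1}$. Call an element of $P$ \emph{reduced} if it has the form $\sum_{x\in X^Z}\lambda_x[x]$ with $0\leq\lambda_x<p$. The $Z$-orbits in $X$ have size $1$ or $p$. Looking at each orbit, we see that every coset of $NP$ in $P^Z$ contains exactly one reduced element, and that the kernel of $N$ on $P$ is $(1-z)P$.

If $t$ lifts $z$ and $u\in P$, then $(ut)^p=Nu+t^p$. So the $p$-th powers of the lifts of $z$ form a coset of $NP$ in $P^Z$, and we may choose $t$ so that $v\coloneqq t^p$ is reduced.

Let $g\in E$. As $z$ is central, $gtg^{-1}=ut$ for some $u\in P$. The $p$-th power of this element is $g\cdot v=Nu+v$, and it is reduced because $U$ preserves $X^Z$. Hence $g\cdot v=v$ and $Nu=0$. Writing $u=(1-z)w$ with $w\in P$, we get $gtg^{-1}=wtw^{-1}$, so that $w^{-1}g$ commutes with $t$. Thus $v$ is $U$-invariant, and every element of $U$ has a lift commuting with $t$. Choose such lifts $s$ of $\sigma$ and $s'$ of $\tau$.

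Finally, let $x\in X^U$. We work in $E/\Z[X\setminus\{x\}]$, a central extension of $U$ by $\Z$. There $[s,s']$ is the product of $t$ and a central element $k\in\Z$, so it commutes with $s$ and $s'$. Hence $[s,s']^p=[s^p,s']$, which is trivial because $s^p$ is central. This says that $pk+\lambda_x=0$, where $\lambda_x$ is the coefficient of $v$ at $x$. As $v$ is reduced, $\lambda_x=0$.
\end{proof}

\begin{lemma}\label{lem-matrix}
\textup{(1)} If $a\in M_3(\F_p)$ is fixed by a proper subgroup $U'\subset U$, then $\sum_{g\in U/U'}g\cdot a=0$.

\textup{(2)} If $S,T\in\tilde U$ are commuting lifts of $\sigma$ and $z$, then $T^p\neq I$.
\end{lemma}

\begin{proof}
(1) Summing first over the cosets contained in a maximal subgroup, we may assume that $U'$ has index $p$. Then $U'$ contains $z$ and some $h\notin Z$. Since $a$ commutes with $z$, it is upper triangular and $a_{11}=a_{33}$. Since $a$ commutes with $h$, we have $(a_{11}-a_{22})h_{12}=(a_{22}-a_{33})h_{23}=0$, so the diagonal of $a$ is constant. Take $g\in U\setminus U'$. Then $(g-1)\cdot a\in\F_pE_{13}$, and so $(g-1)^2\cdot a=0$. The sum in question is $(1+g+\dots+g^{p-1})\cdot a=(g-1)^{p-1}\cdot a=0$.

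(2) Write $S=I+E_{12}+pa$ and $T=I+C$, where $C=E_{13}+pb$. Comparing the $(3,2)$ entries of $C(S-I)$ and $(S-I)C$ gives $pb_{31}=0$. Therefore
\[
C^2=p(E_{13}b+bE_{13}),\qquad C^3=pE_{13}bE_{13}=pb_{31}E_{13}=0.
\]
As $p$ divides $\binom p2$, we get $T^p=I+pC+\binom p2C^2=I+pE_{13}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-u}]
Otherwise there are an extension $E$ of $U$ by some $\Z[X]$ and a homomorphism $\varphi\colon E\to\tilde U$ over $U$. Take $s,t\in E$ as in Lemma \ref{lem-lifts}. Then $t^p$ is a linear combination of orbit sums $\sum_{g\in U/U_x}g\cdot[x]$ with proper stabilizers $U_x$. By Lemma \ref{lem-matrix}(1), $\varphi$ kills these sums, so $\varphi(t)^p=I$. Since $\varphi(s)$ and $\varphi(t)$ commute, this contradicts Lemma \ref{lem-matrix}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rep}]
Let $\zeta\in F$ be a primitive $p$-th root of unity. Let $V$ be the representation of $U$ with coordinates $y_i$, $i\in\Z/p\Z$, given by $\sigma(y_i)=\zeta^iy_i$ and $\tau(y_i)=y_{i+1}$. It is faithful, because $z(y_i)=\zeta y_i$. By Propositions \ref{prop-key} and \ref{prop-u}, the three-dimensional representation $\rho_V$ does not lift modulo $p^2$.

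The same holds for the direct sum of $\rho_V$ and a trivial representation of dimension $d-3$; compare \cite[Lemma 3.4]{DCF}. Indeed, both off-diagonal blocks of a lift would be divisible by $p$. Its upper left block would then be a homomorphism lifting $\rho_V$.

It remains to see that $F(V)^U\cong K$. This is a case of a theorem of Chu and Kang \cite[Theorem 1.6]{CK}, which we check directly. Put
\[
u_i\coloneqq\frac{y_{i+1}}{y_i},\qquad v_i\coloneqq y_0y_1\cdots y_{p-1}\cdot\frac{u_i}{u_0+\dots+u_{p-1}},\qquad L_0\coloneqq F(v_0,\dots,v_{p-1}).
\]
The $v_i$ are fixed by $\sigma$ and $z$, and $\tau(v_i)=v_{i+1}$. Since $u_i/u_0=v_i/v_0$, we have $F(V)=L_0(u_0,y_0)$. Moreover
\[
u_0^p=\prod_i\frac{v_0}{v_i}\in L_0,\qquad y_0^p=\Big(\sum_iv_i\Big)\prod_i\frac{y_0}{y_i}\in L_0(u_0).
\]
So $[F(V):L_0]\leq p^2$, and hence $L_0=F(V)^{\langle\sigma,z\rangle}$. The elements $w_j\coloneqq\sum_i\zeta^{-ij}v_i$ generate $L_0$ and satisfy $\tau(w_j)=\zeta^jw_j$. Therefore
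\[
F(V)^U=F\big(w_0,\ w_1^p,\ w_2/w_1^2,\ \dots,\ w_{p-1}/w_1^{p-1}\big).
\]
This field has transcendence degree $p$ over $F$, so these $p$ generators are algebraically independent.
\end{proof}

\end{document}
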